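\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}

\title[Berge pancyclicity from one extra edge]
{A short proof of Berge pancyclicity\\ from one extra edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Bailey, Hollars, Li and Luo, Shin showed that for
large $n$ a Hamiltonian Berge cycle in an $n$-vertex
$\lfloor(n-1)/2\rfloor$-uniform hypergraph and one further edge yield Berge
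cycles of all lengths $2,\ldots,n$.  We give a short elementary proof, valid
for $n\ge47$.  One argument covers both parities of $n$ and all lengths from
$3$ to $n-1$.  It allows repeated edges and edges of different sizes, and it
needs only that each edge has more than $(10n+2)/21$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Berge cycle} of length $\ell\ge2$ in a hypergraph consists of
distinct vertices $x_1,\ldots,x_\ell$ and distinct edges $h_1,\ldots,h_\ell$
such that $x_i,x_{i+1}\in h_i$ for each $i$, where $x_{\ell+1}=x_1$.  We
denote the edge set of a Berge cycle $C$ by $E(C)$.  If the hypergraph has
$n$ vertices, then a Berge cycle of length $n$ is \emph{Hamiltonian}, and the
hypergraph is \emph{Berge-pancyclic} when each of $2,\ldots,n$ is the length
of a Berge cycle.  We permit different edges to have the same vertex set, and
call the hypergraph \emph{simple} when this does not happen.

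In graphs, Dirac's degree condition for Hamiltonicity~\cite{Dirac} gives
cycles of all lengths except in the balanced complete bipartite graph, by a
theorem of Bondy~\cite{Bondy}.  Kostochka, Luo and McCourt~\cite{KLM} found
the analogue of Dirac's condition for uniform hypergraphs.  Bailey, Li and
Luo~\cite{BLL} and Bailey, Hollars, Li and Luo~\cite{BHLL} showed that it
implies Berge pancyclicity for large $n$.  The latter paper also studies how
many edges must be added to an $r$-uniform Hamiltonian Berge cycle to obtain
all lengths.  One edge is enough for $r\ge n/2$, and six edges through a
common vertex are enough for $r=\lfloor(n-1)/2\rfloor$.  This led to the
following problem~\cite[Question~1]{BHLL}.

\begin{problem}[Bailey--Hollars--Li--Luo]\label{prob:BHLL}
For $r=\lfloor(n-1)/2\rfloor$ and large $n$, is a single added edge enough?
\end{problem}

Shin~\cite[Main theorem~1.2]{Shin} proved that it is, for $n$ above an
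unspecified threshold.  Our purpose is to give a simple proof of this
theorem.

\begin{maintheorem}[Shin's theorem with an explicit threshold]\label{thm:main}
Let $n\ge47$ and $r=\lfloor(n-1)/2\rfloor$.  Let $C$ be a Hamiltonian Berge
cycle in a simple $r$-uniform hypergraph on $n$ vertices, and let $f$ be any
edge outside $E(C)$.  Then $E(C)\cup\{f\}$ is Berge-pancyclic.
\end{maintheorem}

The proof uses neither simplicity nor uniformity, and it works for edges
smaller than $n/2$ by a constant factor.

\begin{theorem}[One extra edge below half size]\label{thm:general}
Let $n\ge7$ and $r$ be integers with
\begin{equation}\label{eq:size}
        21r>10n+2.
\end{equation}
Let $\Hh$ be an $n$-vertex hypergraph, not necessarily simple, consisting of
a Hamiltonian Berge cycle $C$ and one more edge $f$.  If every edge of $\Hh$
has at least $r$ vertices, then $\Hh$ is Berge-pancyclic.
\end{theorem}

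The proof in~\cite{Shin} treats odd $n$ by a matching exchange.  For even $n$
it divides the lengths into several ranges, and its tools include Kneser's
theorem and a stability theorem for sum-free sets.  The proof below quotes no
outside result.  Its three steps, for a supposedly absent length $s+1$, are
listed in Table~\ref{tab:map}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lp{0.76\linewidth}@{}}
\toprule
Step & Outcome\\
\midrule
Section~\ref{sec:prelim}
& The edge $f$ contains a chord of $C$ spanning slightly fewer than $s$
steps, and two translates of $f$ cover almost all vertices.\\
Section~\ref{sec:confinement}
& Two edges of $C$, one on each side of the chord, lie mostly on their own
sides.\\
Section~\ref{sec:completion}
& By the pigeonhole principle, these two edges shorten $C$ to length $s+1$.\\
\bottomrule
\end{tabular}
\caption{Outline of the proof of Theorem~\ref{thm:general}.}
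\label{tab:map}
\end{table}

The cycles we use are not new.  Pairing two chords of a Hamiltonian cycle
goes back at least to Bondy~\cite{Bondy}, and Berge cycles with one chord in
an extra edge and the other in an edge of $C$ appear in~\cite{BHLL}.  The
cycles in Section~\ref{sec:confinement} are of the kind that Shin calls split
locks~\cite[Lemmas~5.11 and~5.12]{Shin}, and the cycle in
Section~\ref{sec:completion} is a two-gap cycle in the sense
of~\cite[Proposition~4.1]{Shin}.

Our starting point is~\cite[Proposition~5.14]{Shin}, where two split locks on
a chord of $f$ exclude too many vertices from one edge of $C$.  That count
fails for lengths near $n/2$.  We add two ideas.  First, we record where the
excluded vertices lie, and do so on both sides of the chord; the middle
lengths then need no separate treatment.  Second, we take the longest chord
spanning fewer than $s$ steps, which removes the need to classify sets that
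miss two consecutive distances.

\section{Cyclic preliminaries}\label{sec:prelim}

Label the vertices by $\Z_n$ in the order of $C$, and label the edges of $C$
so that $i,i+1\in e_i$ for $i\in\Z_n$.  Integers naming vertices or edges are
read modulo $n$, but inequalities are always between integers.  For $a\le b$
put $[a,b]=\{a,a+1,\ldots,b\}$.  When $b<a+n$, we also regard $[a,b]$ as an
\emph{arc} of $C$, with \emph{ends} $a,b$ and edges $e_a,\ldots,e_{b-1}$.  If
$a=b$, the two ends coincide and the arc has no edges.  Sums and differences
of sets are taken elementwise in $\Z_n$.  In particular, $d\in A-A$ if and
only if $A$ meets $A+d$.

\begin{lemma}[Two-arc cycles]\label{lem:arcs}
Let $a\le b<c\le d<a+n$, and let $g,h$ be distinct edges used by neither of
the arcs $[a,b]$ and $[c,d]$.  If $g$ contains one end of each arc and $h$
contains the other end of each, then there is a Berge cycle of length
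$(b-a+1)+(d-c+1)$.
\end{lemma}

\begin{proof}
The arcs have no common vertex and no common edge.  Traverse the first, pass
to the second through $g$, traverse the second, and return through $h$.
\end{proof}

\begin{lemma}[A run of missing differences]\label{lem:differences}
Let $A\subseteq\Z_n$ have size $r>2n/5$, and put $\delta=n-2r$.  Suppose that
$2\le s\le n-2$ and $s\notin A-A$.  Let $t\ge0$ be the least integer with
$s-t-1\in A-A$.  Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t\le\delta$;
\item $t+2\le s\le n-t-2$;
\item the set $Z=\{z\in\Z_n:z-s\notin A\text{ and }z+t\notin A\}$ has at most
$2\delta$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $t$ exists because $0\in A-A$.  None of $s-t,\ldots,s$ lies in
$A-A$, so $A+[s-t,s]$ is disjoint from $A$.  Hence
\begin{equation}\label{eq:thickening}
        |A+[0,t]|\le n-r=r+\delta.
\end{equation}
A nonempty proper subset $B$ of $\Z_n$ satisfies $|B\cup(B+1)|>|B|$.
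Applying this $t$ times gives $|A+[0,t]|\ge r+t$, which proves~(i).

For $|j|\le t$, the set $A\cup(A+j)$ lies in a translate of $A+[0,t]$.  Thus
\eqref{eq:thickening} and $r>2n/5$ give
\begin{equation}\label{eq:overlap}
        |A\cap(A+j)|\ge r-\delta>r/2\qquad(|j|\le t).
\end{equation}
Any two of these translates $A+j$ therefore meet, so $[-2t,2t]\subseteq A-A$.
It follows that $2t<s<n-2t$.  This implies~(ii) when $t\ge1$, and for $t=0$
part~(ii) is a hypothesis.

Finally, \eqref{eq:overlap} shows that at least $r-\delta$ elements of $A-t$
lie in $A$, and hence outside $A+s$.  So $(A+s)\cup(A-t)$ has at least
$2r-\delta=n-2\delta$ elements.  Its complement is $Z$.
\end{proof}

\section{The two sides of a chord}\label{sec:confinement}

We now suppose that one of the lengths $3,\ldots,n-1$ is absent.

\begin{setup}[An absent length]\label{setup:absent}
Let $\Hh$ be as in Theorem~\ref{thm:general}, let $2\le s\le n-2$, and assume
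that $\Hh$ has no Berge cycle of length $s+1$.  Fix $A\subseteq f$ with
$|A|=r$.  Then $s\notin A-A$, since otherwise $f$ would close an arc
$[a,a+s]$ into a cycle of length $s+1$.  Also $r>2n/5$ by~\eqref{eq:size}.
Take $\delta$ and $t$ from Lemma~\ref{lem:differences}.  Since
$s-t-1\in A-A$, we may rotate the labels so that
\[
        1\in A\qquad\text{and}\qquad s-t\in A.
\]
With these labels, let $Z$ be the set in Lemma~\ref{lem:differences}(iii).
\end{setup}

\begin{proposition}[Confinement]\label{prop:confinement}
In Setup~\ref{setup:absent},
\[
        |e_1\cap[s+1,n]|\le3\delta
        \qquad\text{and}\qquad
        |e_{s+1}\cap[1,s]|\le3\delta.
\]
\end{proposition}

\begin{proof}
Let $x\in e_p$, where either
\begin{equation}\label{eq:ranges}
        p=1,\quad s+1\le x\le n-t,
        \qquad\text{or}\qquad
        p=s+1,\quad 1\le x\le s-t.
\end{equation}
We claim that $x+p\in Z$.  If not, then $y\in A$ for $y=x+p-s$ or for
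$y=x+p+t$.  Choose two arcs according to the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c@{\qquad}c@{\qquad}cc@{\qquad}c@{\qquad}c}
\toprule
p & y & [a,b] & [c,d] & \text{ends in }e_p & \text{ends in }f\\
\midrule
1   & x+1-s   & [1,1]   & [y,x]   & 1,\ x   & 1,\ y\\
1   & x+1+t   & [2,s-t] & [x,y]   & 2,\ x   & s-t,\ y\\
s+1 & x+1     & [1,x]   & [y,s+1] & x,\ s+1 & 1,\ y\\
s+1 & x+s+1+t & [x,s-t] & [s+2,y] & x,\ s+2 & s-t,\ y\\
\bottomrule
\end{array}
\]
In each row $a\le b<c\le d<a+n$, by \eqref{eq:ranges} and
Lemma~\ref{lem:differences}(ii), and the two arcs have $s+1$ vertices in
total.  Neither arc uses $e_p$, because the arcs are disjoint and one of them
stops at $p$ or starts at $p+1$.  Lemma~\ref{lem:arcs} now gives a Berge
cycle of length $s+1$.  This contradiction proves the claim.

Thus in each case of \eqref{eq:ranges}, at most $|Z|\le2\delta$ values of $x$
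belong to $e_p$.  The two ranges omit exactly $t\le\delta$ vertices of
$[s+1,n]$ and of $[1,s]$, respectively, so both bounds follow.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The cycle $C$ has length $n$.  If there were no cycle of length $2$, any two
edges would share at most one vertex, and three edges would cover at least
$3r-3$ vertices.  But $3r-3>n$, by \eqref{eq:size} and $n\ge7$.

Suppose that some other length is absent, and adopt
Setup~\ref{setup:absent}.  Put $\rho=r-3\delta=7r-3n$, so that
\eqref{eq:size} reads $3\rho>n+2$.  By Proposition~\ref{prop:confinement},
\[
        |e_1\cap[1,s]|\ge\rho
        \qquad\text{and}\qquad
        |e_{s+1}\cap[s+1,n]|\ge\rho.
\]
In particular, $\rho\le s\le n-\rho$.  The two sets of integers
\[
        X=\{x\in[2,s]:x\in e_1\},
        \qquad
        Y=\{n+3-y:y\in[s+2,n],\ y\in e_{s+1}\}
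\]
therefore have at least $\rho-1$ elements each, and both lie in
$[2,n-\rho+1]$.  This interval has $n-\rho<2(\rho-1)$ elements, so $X$ and
$Y$ meet.  We obtain $x\in e_1$ and $y\in e_{s+1}$ with
\[
        2\le x\le s,\qquad s+2\le y\le n,\qquad x+y=n+3.
\]
The arcs $[x,s+1]$ and $[y,n+1]$ use neither $e_1$ nor $e_{s+1}$.  The edge
$e_1$ contains their ends $x$ and $n+1\equiv1$, and $e_{s+1}$ contains their
ends $s+1$ and $y$.  By Lemma~\ref{lem:arcs} there is a Berge cycle of length
\[
        (s+2-x)+(n+2-y)=s+1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $r=\lfloor(n-1)/2\rfloor$, condition~\eqref{eq:size} is equivalent to
$n>25$ for odd $n$ and to $n>46$ for even $n$.  So
Theorem~\ref{thm:general} applies to $E(C)\cup\{f\}$ whenever $n\ge47$.
\end{proof}

\section{Concluding remarks}

Our argument gives the conclusion of Theorem~\ref{thm:main} for odd $n\ge27$
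and even $n\ge48$.  Shin's matching exchange says more in odd order: it
reaches every odd $n\ge7$, and it can prescribe the distances realized by
several unused edges~\cite[Theorem~1.3 and Corollary~1.4]{Shin}.  We have not
reproved these supplementary results.

Theorem~\ref{thm:general} shows that $n/2$ is not the critical edge size in
Problem~\ref{prob:BHLL}, even asymptotically.  We have not optimized the
constant $10/21$, and we do not know how far it can be lowered.

\end{document}
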